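\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Sharp Uniqueness Criterion For One Dimensional Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the one dimensional equation $dX=\sigma(t,X)\,dW$, where $\sigma$ is measurable and strictly positive. If $\sigma$ does not depend on time then solutions are unique in law. We show that this fails for time dependent $\sigma$, and determine how much integrability restores it.

Uniqueness holds whenever the local $L^n$ norms satisfy $\sum_n(\|\sigma\|_n\|1/\sigma\|_n)^{-1}=\infty$. Conversely, any growth rates for which this series converges admit a coefficient with two different strong Markov martingale solutions. For example, if $\sigma\ge1$ then local integrability of $\exp(\sigma^p)$ guarantees uniqueness exactly when $p\ge1$.

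We also construct a coefficient, H\"older continuous of every order below $1/2$, with two solutions which spend no time at its zeros. The proofs use an energy identity for non-differentiable functions and an iterated homogenization.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $W$ be a Brownian motion, and consider a real valued process $X$ solving
\begin{equation}\label{eq:sde}
dX_t=\sigma(t,X_t)\,dW_t+b(t,X_t)\,dt.
\end{equation}
It is a basic question whether the coefficients determine the law of $X$. For $b=0$ there are three classical answers. By the theorem of Yamada and Watanabe \cite{YW}, it is enough for $\sigma$ to be H\"older continuous of order $1/2$ in $x$. By results of Krylov and of Stroock and Varadhan (\cite{SV} Exercise 7.3.3), it is enough for $\sigma$ to be measurable and locally bounded away from zero and infinity. Finally, if $\sigma$ does not depend on time and $\sigma^{-2}$ is locally integrable, Engelbert and Schmidt \cite{ES} showed that there is exactly one solution, in law, which spends zero time at the zeros of $\sigma$. In that case non-uniqueness can only come from pausing at a zero, as in Girsanov's example $\sigma=|x|^\gamma$ with $0<\gamma<1/2$.

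The existence half of this last theory survives time dependence, as solutions exist whenever $\sigma^2$ and $\sigma^{-2}$ are locally integrable (\cite{Senf}, see also \cite{RS}). For merely measurable $\sigma(t,x)$ which is degenerate or unbounded, the uniqueness results known to us are conditional. For instance, Belaribi and Russo \cite{BR} compare solutions of the forward equation under square integrability assumptions on their difference. Lowther \cite{L1} took another route. He removed the coefficients from the backward equation altogether, and proved that a continuous strong Markov martingale is determined by its marginal distributions. This leaves the question with which his paper begins, of whether the process is determined by $\sigma$.

We show that in general it is not, and find the optimal integrability condition under which it is. Throughout, coefficients are Borel functions on $\R_+\times\R$. A \emph{solution} is a weak solution, started from a point $(s,x)$ and defined at all later times, for which $\sigma^2(t,X_t)+|b(t,X_t)|$ is almost surely integrable over bounded time intervals. For a bounded rectangle $B$ we write
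\[
\|u\|_{n,B}=\Big(\frac1{|B|}\iint_B|u|^n\,dx\,dt\Big)^{1/n}.
\]

\begin{theorem}\label{thm:unique}
Suppose that $\sigma>0$ and that, for every $B=(0,T)\times(-R,R)$,
\begin{equation}\label{eq:carleman}
\sum_{n=1}^\infty\frac1{\|\sigma\|_{n,B}\,\|1/\sigma\|_{n,B}}=\infty.
\end{equation}
If $b=0$ then, from every starting point, \eqref{eq:sde} has a solution which is unique in law and strong Markov. Uniqueness in law also holds for every $b\in L^q_{\rm loc}$ with $q>4$.
\end{theorem}

As in the Denjoy--Carleman theorem, divergence of the series is the exact dividing line.

\begin{theorem}\label{thm:sharp}
Let $\alpha_n,\beta_n$ be nondecreasing positive sequences with $\sum_n(\alpha_n\beta_n)^{-1}<\infty$. Then there is a $\sigma>0$, equal to $1$ outside a bounded rectangle $B$, such that
\[
\|\sigma\|_{n,B}\le N\alpha_n,\qquad\|1/\sigma\|_{n,B}\le N\beta_n
\]
for some constant $N$ and all $n$, and \eqref{eq:sde} with $b=0$ has two solutions $X,Y$ from $(0,0)$ with different laws. Both are strong Markov martingales.
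\end{theorem}

For example, local integrability of $\exp(\sigma^{p})+\exp(\sigma^{-p'})$ guarantees uniqueness if and only if
\[
1/p+1/p'\le1,
\]
where an infinite exponent stands for local boundedness of $\sigma$ or $1/\sigma$. In particular, uniqueness can fail for a coefficient which is bounded below by a positive constant and has local moments of every order. Sharpness here refers to classes of coefficients. Condition \eqref{eq:carleman} is not necessary for an individual $\sigma$, as the time independent case shows, and we do not claim that the restriction on $q$ is optimal.

The same kind of non-uniqueness occurs for continuous coefficients, all the way up to the Yamada--Watanabe exponent.

\begin{theorem}\label{thm:holder}
There is a bounded $\sigma\ge0$ with the following properties.
\begin{itemize}
\item It is jointly H\"older continuous in $(t,x)$ of every order less than $1/2$.
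\item Its zero set $Z$ is compact and Lebesgue null, and $\sigma^{-2}$ is locally integrable.
\item With $b=0$, equation \eqref{eq:sde} has two solutions $X,Y$ from $(0,0)$ with different laws. Both are strong Markov martingales, and $(t,X_t)$ and $(t,Y_t)$ spend zero time in $Z$.
\end{itemize}
\end{theorem}

The two solutions can be far apart. In both theorems, $\sigma$ can be chosen so that the laws of $X_1$ and $Y_1$ are as close as we like to $N(0,1)$ and $N(0,4)$ respectively. So two continuous strong Markov martingales can share their local volatility, in the sense of Dupire \cite{Dupire}, and give quite different option prices.

The idea behind Theorem \ref{thm:unique} is as follows. If $b=0$ then $C(t,x)=\E{(X_t-x)_+}$ is convex in $x$, increasing in $t$, and solves
\begin{equation}\label{eq:forward}
C_t=\tfrac12\sigma^2C_{xx},
\end{equation}
where subscripts on such functions denote partial derivatives. If $w$ is the difference of two solutions to \eqref{eq:forward} then, formally,
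\begin{equation}\label{eq:formal}
\frac d{dt}\int w_x^2\,dx=-2\int w_tw_{xx}\,dx=-\int\sigma^2w_{xx}^2\,dx\le0,
\end{equation}
so $w=0$. The difficulty lies in the first equality, as $w_t$ and $w_{xx}$ are not known to be square integrable. The bilinear form $\mu_{[f,C]}$ of \cite{L1} gives a distributional meaning to the product $w_tw_{xx}$. We need it to agree with the pointwise product. This is a parabolic version of the problem of identifying a distributional Jacobian, and our argument is modelled on ideas of M\"uller \cite{Muller} and of Iwaniec and Sbordone \cite{IS}. Conditions resembling \eqref{eq:carleman} appear for mappings of finite distortion \cite{KKMOZ}, and in Zhikov's theorem \cite{Zhikov} on the density of smooth functions in weighted Sobolev spaces.

The examples use the fact that rapid oscillation of $\sigma^2$ in time produces its arithmetic mean, while rapid oscillation in space produces its harmonic mean. We start with two different coefficients. Into both we insert the same time layers, where $\sigma$ is small, and the same space layers, where it is large. The values on the remaining set are adjusted to preserve the two means. The coefficients now agree on a larger set, and their ratio elsewhere has grown slightly. This can be repeated forever, provided that the series in \eqref{eq:carleman} converges. The use of iterated homogenization to destroy uniqueness goes back to Nadirashvili \cite{Nad} and Safonov \cite{Saf}, who treated uniformly elliptic operators in dimension at least three. For other counterexamples concerning rough parabolic equations in one space variable, see \cite{CS} and \cite{DL}.

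Sections \ref{sec:occupation} to \ref{sec:pfunique} prove Theorem \ref{thm:unique}, and Sections \ref{sec:replace} and \ref{sec:pfexamples} construct the examples. The letter $N$ denotes a constant which may change from line to line.

\section{Occupation Densities}\label{sec:occupation}

We begin with a one dimensional form of Krylov's estimate (\cite{Krylov} Chapter 2). A short proof is included, since it is important that no bounds on $\sigma$ are involved.

\begin{lemma}\label{lem:krylov}
Let $\sigma>0$ and let $X$ be a solution from $(0,x_0)$. Suppose that $\tau$ is a bounded stopping time for which $[X]_\tau$ and $\int_0^\tau|b(t,X_t)|\,dt$ are integrable. Then there is a function $p\ge0$ such that $\E{\int_0^\tau u(t,X_t)\,dt}=\iint up$ for all Borel $u\ge0$, and
\begin{equation}\label{eq:krylov}
\iint\sigma^2p^2\le\E{|X_\tau-x_0|}+\E{\int_0^\tau|b(t,X_t)|\,dt}.
\end{equation}
\end{lemma}
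\begin{proof}
Let $D$ be the difference of two independent copies of the stopped process $X^\tau$. Let $\varphi_\eps$ be the centred normal density of variance $\eps$, and set $\psi=|\cdot|*\varphi_{2\eps}$. As $|\psi'|\le1$ and $\psi''=2\varphi_{2\eps}$, It\^o's formula shows that $\E{\int\varphi_{2\eps}(D)\,d[D]}$ is at most twice the right hand side of \eqref{eq:krylov}. By independence, this expectation equals $2\iint p^\eps q^\eps$, where
\[
p^\eps(t,x)=\E{\varphi_\eps(x-X^\tau_t)},\qquad q^\eps(t,x)=\E{1_{\{t<\tau\}}\sigma^2(t,X_t)\varphi_\eps(x-X_t)}.
\]
The Cauchy--Schwarz inequality gives $(r^\eps)^2\le p^\eps q^\eps$ for
\[
r^\eps(t,x)=\E{1_{\{t<\tau\}}\sigma(t,X_t)\varphi_\eps(x-X_t)}.
\]
As $\eps\to0$, $r^\eps$ converges weakly to $\sigma$ times the occupation measure. So that measure has an $L^2$ density whose squared norm obeys the stated bound. Dividing by $\sigma$ gives $p$.
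\end{proof}

Call a coefficient \emph{elliptic} if it is bounded above and below by positive constants. For elliptic $\sigma$ and $b=0$, the solution exists, is unique in law and is strong Markov (\cite{SV} Exercises 7.3.2, 7.3.3 and Theorem 6.2.2). The next lemma contains the existence theorem of \cite{Senf}, in a form which also applies to our examples.

\begin{lemma}\label{lem:limit}
Let $b=0$ and $\sigma>0$. Let $\sigma_j$ be elliptic, with $\sigma_j\to\sigma$ and $1/\sigma_j\to1/\sigma$ in $L^2_{\rm loc}$, and let $X^j$ be the solution for $\sigma_j$ from $(0,x_0)$. Then the laws of $X^j$ are tight, and every limit point is a strong Markov solution for $\sigma$.
\end{lemma}
\begin{proof}
Fix $T$ and set $e_j=\E{|X^j_T-x_0|}$. Apply It\^o's formula to the function equal to $(1+y^2)/2$ for $|y|\le1$ and to $|y|$ elsewhere, at $y=X^j-x_0$. By Lemma \ref{lem:krylov},
\[
e_j\le\tfrac12+\tfrac12\|\sigma_j\|_{L^2([0,T]\times[x_0-1,x_0+1])}\,e_j^{1/2}.
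\]
So $e_j\le N^2$ for all $j$. Lemma \ref{lem:krylov} and Doob's inequality give
\begin{equation}\label{eq:uniform}
\E{\int_0^T|u(t,X^j_t)|\,dt}\le N\|u/\sigma_j\|_{L^2},\qquad\mathbb P\Big(\sup_{t\le T}|X^j_t-x_0|\ge R\Big)\le\frac{N^2}R.
\end{equation}

Given $R,\delta>0$, let $B=[0,T]\times[x_0-R,x_0+R]$. Choose a bounded continuous $u$ with $\|(\sigma^2-u)/\sigma\|_{L^2(B)}<\delta^2$, which is possible because $\sigma^{-2}\,dx\,dt$ is a finite measure on $B$. The same inequality holds with $\sigma_j$ in place of $\sigma$ for large $j$, and then
\begin{equation}\label{eq:qv}
\mathbb P\Big(\sup_{t\le T}\Big|[X^j]_t-\int_0^tu(s,X^j_s)\,ds\Big|>\delta\Big)\le N^2/R+N\delta.
\end{equation}
Hence the processes $[X^j]$ are tight in the space of continuous paths. It follows that $(X^j,[X^j])$ is tight, and that any limit has the form $(X,[X])$ for a continuous local martingale $X$ (\cite{JS} Sections VI.4, VI.6 and IX.1).

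Inequality \eqref{eq:qv} passes to the limit. So does \eqref{eq:uniform}, with $\sigma$ in place of $\sigma_j$, first for continuous $u$ of compact support and therefore for all Borel $u$. Consequently \eqref{eq:qv} holds for $X$, both with $[X]_t$ and with $\int_0^t\sigma^2(s,X_s)\,ds$ as the first term. Letting $\delta\to0$ and $R\to\infty$ shows that these two processes are equal. So $X$ is a solution, with $W=\int\sigma^{-1}\,dX$.

Finally, by the main theorem of \cite{L2}, a limit in distribution of continuous strong Markov martingales is strong Markov whenever it is continuous in probability.
\end{proof}

\section{The Energy Identity}\label{sec:energy}

In this section we fix a bounded open rectangle $B$ on which \eqref{eq:carleman} holds. The norms $\|\cdot\|_{n,B}$ increase with $n$, so $\sigma$ and $1/\sigma$ have moments of every order on $B$.

If $V$ is a function on $B$ with $V_x$ bounded and $V_t$ integrable, define
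\begin{equation}\label{eq:mu}
\mu_V(\theta)=\iint\Big(\tfrac12\theta_tV_x^2-\theta_xV_xV_t\Big),\qquad\theta\in C_c^\infty(B).
\end{equation}
This is half of $\mu_{[V,V]}(\theta)$ in the notation of \cite{L1}. For smooth $V$, integration by parts gives
\begin{equation}\label{eq:smooth}
\mu_V(\theta)=\iint\theta\,V_tV_{xx}.
\end{equation}
We wish to extend \eqref{eq:smooth} to differences of solutions of \eqref{eq:forward}. The first step is a reverse H\"older inequality.

For $s>0$, an \emph{$s$-rectangle} is a set $Q=(t-r^2/s,t+r^2/s)\times(x-r,x+r)$. Write $3Q$ for the concentric rectangle with both sides tripled, and $\av_Q$ for the average over $Q$.

\begin{lemma}\label{lem:reverse}
Let $Q$ be an $s$-rectangle, and let $V$ be smooth on the closure of $3Q$ with $V_t\ge0$ and $V_{xx}\ge0$. Then, for an absolute constant $N$,
\[
\av_Q(V_tV_{xx})\le N\Big(\av_{3Q}\big(s^{-1/2}V_t+s^{1/2}V_{xx}\big)\Big)^2.
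\]
\end{lemma}
\begin{proof}
By rescaling $t$ and $x$, suppose that $s=1$ and $Q=(-1,1)^2$. Set $m=\iint_{3Q}(V_t+V_{xx})$, and choose $t_0\in(-3,-2)$ with $\int_{-3}^3V_{xx}(t_0,x)\,dx\le m$. Subtracting an affine function of $x$, we may suppose that $V$ and $V_x$ vanish at $(t_0,0)$. Then $0\le V(t_0,\cdot)\le3m$.

For $t\ge t_0$, the function $V(t,\cdot)$ is therefore nonnegative and convex, and its integral over $(-3,3)$ is at most $19m$. This implies that $|V_x|\le38m$ for $|x|\le2$. Now take a fixed $\theta\ge0$ in $C_c^\infty((-2,2)^2)$ which equals $1$ on $Q$. Equations \eqref{eq:mu} and \eqref{eq:smooth} give $\iint_QV_tV_{xx}\le\mu_V(\theta)\le Nm^2$.
\end{proof}

Condition \eqref{eq:carleman} is used in the following lemma. Here, $U^\eps$ is the convolution of $U$ with a smooth probability density supported in $[-\eps,\eps]^2$.

\begin{lemma}\label{lem:ui}
Let $U$ be a continuous function on $B$ with $U_x$ bounded. Suppose that $U_t=\sigma v/2$ and $U_{xx}=v/\sigma$ in the sense of distributions, where $0\le v\in L^2(B)$. Then, on each compact $K\subset B$, the functions $J^\eps=U^\eps_tU^\eps_{xx}$ are uniformly integrable over all small $\eps$.
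\end{lemma}
\begin{proof}
Let $K_r$ be the closed $r$-neighbourhood of $K$ in the maximum norm. Choose $\delta\in(0,1)$ with $K_{5\delta}\subset B$, and restrict to $\eps<\delta$. Applying \eqref{eq:smooth} to $U^\eps$, with $\theta\ge0$ equal to $1$ on $K_{2\delta}$ and supported in $K_{3\delta}$, shows that $\iint_{K_{2\delta}}J^\eps$ is bounded. Constants below do not depend on $\eps$ or on $n$.

For a positive integer $n$, set
\[
\alpha=\|\sigma\|_{4n,B},\quad\beta=\|1/\sigma\|_{4n,B},\quad k_n=\alpha\beta,\quad s=\alpha/\beta,\quad\lambda=2^nk_n^{1/2}.
\]
As $\alpha$ and $\beta$ are bounded below, $\max(s,1/s)\le Nk_n$. Tile the plane by $s$-rectangles with $r=\delta\min(1,s^{1/2})$, and keep those which meet $K$. They lie in $K_{2\delta}$, their triples lie in $K_{4\delta}$, and they have area at least $4\delta^3/\max(s,1/s)$. So the average of $J^\eps$ over each of them is at most $Nk_n$. This is less than $\lambda^2$ for all $n\ge n_0$, where $n_0$ does not depend on $\eps$.

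Each $s$-rectangle splits into eight smaller ones, by quartering in time and halving in space. Subdivide repeatedly, and let $Q_i$ be the maximal rectangles on which the average of $J^\eps$ exceeds $\lambda^2$. They are disjoint, they cover $K\cap\{J^\eps>\lambda^2\}$ up to a null set, and $\av_{Q_i}J^\eps\le8\lambda^2$. Set
\[
G=s^{-1/2}U_t+s^{1/2}U_{xx}.
\]
By Lemma \ref{lem:reverse}, $\av_{3Q_i}G^\eps\ge2c\lambda$ for an absolute constant $c>0$. Hence
\[
\iint_{3Q_i}(G^\eps-c\lambda)_+\ge c\lambda|3Q_i|.
\]
The sets $3Q_i$ are balls for the metric $\max(|x-x'|,(3s|t-t'|)^{1/2})$. Vitali's covering lemma, followed by Jensen's inequality for the mollifier, gives
\begin{equation}\label{eq:tail}
\iint_{K\cap\{J^\eps>\lambda^2\}}J^\eps\le8\lambda^2\sum_i|Q_i|\le N\lambda\iint_B(G-c\lambda)_+.
\end{equation}

We now estimate the right hand side. The function $\Theta=\max(\sigma/\alpha,1/(\beta\sigma))$ satisfies $\iint_B\Theta^{4n}\le2|B|$. By the choice of $s$,
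\[
G=\Big(\frac{\sigma}{2s^{1/2}}+\frac{s^{1/2}}\sigma\Big)v\le2k_n^{1/2}\Theta v.
\]
Split according to whether or not $\Theta\le2$. This bounds \eqref{eq:tail} by $Nk_ne_n$, where
\[
e_n=2^n\iint_Bv\,1_{\{4v>c2^n\}}+2^n\iint_B\Theta v\,1_{\{\Theta>2\}}.
\]
The first terms sum over $n$ to at most $N\iint_Bv^2$. Also, $\iint_B\Theta^21_{\{\Theta>2\}}\le2^{3-4n}|B|$, so the Cauchy--Schwarz inequality bounds the second term by $N2^{-n}$. Therefore $\sum_ne_n<\infty$.

On the other hand, \eqref{eq:carleman} and the monotonicity of the norms give $\sum_n1/k_n=\infty$. It follows that $\liminf_nk_ne_n=0$. So $\lambda$ can be chosen to make the left hand side of \eqref{eq:tail} as small as we like, for all $\eps<\delta$ at once.
\end{proof}

This gives the required identity.

\begin{lemma}\label{lem:identity}
Let $U$ be as in Lemma \ref{lem:ui}. Suppose that $w_x$ is bounded, and that the distributional derivatives of $w$ satisfy $|w_t|\le U_t$ and $|w_{xx}|\le U_{xx}$. Then $\mu_w(\theta)=\iint\theta w_tw_{xx}$ for all $\theta\in C_c^\infty(B)$.
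\end{lemma}
\begin{proof}
The identity holds for $w^\eps$. As $w^\eps_x\to w_x$ boundedly almost everywhere and $w^\eps_t\to w_t$ in $L^1_{\rm loc}$, we have $\mu_{w^\eps}(\theta)\to\mu_w(\theta)$. The products $w^\eps_tw^\eps_{xx}$ converge almost everywhere to $w_tw_{xx}$, and are dominated by $J^\eps$. By Lemma \ref{lem:ui}, they converge in $L^1_{\rm loc}$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:pfunique}

We first treat the case $b=0$. Existence of a strong Markov solution follows from Lemma \ref{lem:limit}, taking $\sigma_j$ to be $\sigma$ truncated to $[1/j,j]$.

Let $X$ and $\tilde X$ be two solutions from the same point. A time shift preserves \eqref{eq:carleman}, so we take this point to be $(0,x_0)$. Fix $T>0$ and $R>|x_0|$, and let $B=(0,T)\times(-R,R)$. With $\tau$ the exit time of $X$ from $(-R,R)$, set
\[
C(t,x)=\E{(X_{t\wedge\tau}-x)_+}.
\]
This is continuous, convex and $1$-Lipschitz in $x$, and increasing in $t$. By Lemma \ref{lem:krylov}, the occupation measure up to time $T\wedge\tau$ has a density $p$ with $\sigma p\in L^2(B)$, and $C_{xx}=p$ on $B$. For $\varphi\in C_c^\infty(-R,R)$, apply It\^o's formula to the function $y\mapsto\int\varphi(x)(y-x)_+\,dx$, whose second derivative is $\varphi$. This gives $C_t=\sigma^2p/2$ on $B$.

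Define $\tilde C$ and $\tilde p$ from $\tilde X$ in the same way. Then $U=C+\tilde C$ and $w=C-\tilde C$ satisfy the conditions of Lemma \ref{lem:identity}, with $v=\sigma(p+\tilde p)$. So, for $\theta\ge0$,
\begin{equation}\label{eq:positive}
\mu_w(\theta)=\tfrac12\iint\theta\,\sigma^2(p-\tilde p)^2\ge0.
\end{equation}

Take $\theta=\phi(t)\psi(x)$, where $0\le\phi\in C_c^\infty(0,T)$, and $\psi\in C_c^\infty(-R,R)$ has values in $[0,1]$, equals $1$ on $\{|x|\le R-\delta\}$ and satisfies $|\psi'|\le2/\delta$. The stopped processes are martingales with values in $[-R,R]$, so
\[
\int_0^T|w_t(t,x)|\,dt\le U(T,x)-U(0,x)\le2(R-|x|)
\]
for almost every $x$. The term of \eqref{eq:mu} containing $\theta_x$ is therefore $O(\delta)$. Letting $\delta\to0$ in \eqref{eq:positive} gives
\[
\int_0^T\phi'(t)e(t)\,dt\ge0,\qquad e(t)=\int_{-R}^Rw_x(t,x)^2\,dx.
\]
Pointwise convergence of convex functions implies almost everywhere convergence of their derivatives, so $e$ is continuous on $[0,T]$. It is nonincreasing by the inequality above, and $e(0)=0$. So $e=0$, and the stopped processes have the same marginals. Letting $R\to\infty$, the same is true of $X$ and $\tilde X$.

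Conditional on its past up to time $s$, a solution is almost surely a solution from $(s,X_s)$. So uniqueness of the marginals from every starting point implies uniqueness in law, by the standard argument of \cite{SV} Section 6.2.

Now let $b\in L^q_{\rm loc}$ with $q>4$, and let $X$ be a solution. As $1/\sigma$ has moments of every order, both $b/\sigma$ and $b^2/\sigma^3$ are in $L^2(B)$. Apply Lemma \ref{lem:krylov} at the minimum of $T$, $\tau$ and the time when $\int|b(t,X_t)|\,dt$ reaches $k$. This gives
\[
\|\sigma p\|_{L^2}^2\le2R+\|b/\sigma\|_{L^2(B)}\|\sigma p\|_{L^2},
\]
which bounds $\|\sigma p\|_{L^2}$ independently of $k$. Letting $k\to\infty$,
\[
\E{\int_0^{T\wedge\tau}(b/\sigma)^2(t,X_t)\,dt}\le N\|b^2/\sigma^3\|_{L^2(B)}<\infty.
\]
So the times $\tau_k=k\wedge\inf\{t:\int_0^t(b/\sigma)^2(s,X_s)\,ds\ge k\}$ increase to infinity almost surely.

By Girsanov's theorem, there is an equivalent measure under which $X$ solves the driftless equation up to $\tau_k$. The driftless laws depend measurably on the starting point, being limits of the laws for the truncated coefficients. So this solution can be continued after $\tau_k$ as a driftless solution, and its law up to $\tau_k$ is therefore uniquely determined. The density of the original measure is the exponential of $\int_0^{\tau_k}b\sigma^{-2}\,dX-\frac12\int_0^{\tau_k}b^2\sigma^{-2}\,dt$, which is a functional of the stopped path. So the original law is determined up to $\tau_k$ as well. Letting $k\to\infty$ completes the proof.\qed

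\section{Replacing The Coefficient}\label{sec:replace}

From now on $b=0$, and we work with the squared coefficient $a=\sigma^2$. For elliptic $a$, let $X^a$ be the solution from $(0,0)$, and write
\[
L_af=f_t+\tfrac12af_{xx}.
\]
Let $W^{1,2}_2$ be the space of functions with $f,f_t,f_x,f_{xx}\in L^2$. We use two standard facts about elliptic $a$. First, for each $g\in C_c^\infty(\R)$ there is an $f\in W^{1,2}_2((0,1)\times\R)$ with $L_af=0$ and $f(1,\cdot)=g$ (\cite{Krylov70}, see also \cite{SV} Exercise 7.3.3). Second, every $f$ in this space is continuous and satisfies
\begin{equation}\label{eq:ito}
\E{f(1,X^a_1)}=f(0,0)+\E{\int_0^1L_af(t,X^a_t)\,dt}
\end{equation}
(\cite{Krylov} Section 2.10).

The following definition describes local changes to $a$ which have little effect on the solution.

\begin{definition}\label{def:replace}
Let $a,\tilde a$ be elliptic on a bounded open rectangle $Q^*$, and equal outside a compact subset of it. We call $\tilde a$ an \emph{$\eta$-replacement} of $a$ on $Q^*$ if, for each $f\in W^{1,2}_2(Q^*)$ with $L_af=0$, there is a $\chi\in W^{1,2}_2(Q^*)$ of compact support such that
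\[
\|\tilde a^{-1/2}L_{\tilde a}(f+\chi)\|_{L^2(Q^*)}\le\eta\,\|a^{1/2}f_{xx}\|_{L^2(Q^*)}.
\]
\end{definition}

This property is preserved, with the same $\eta$, by translations and by any change of scale
\begin{equation}\label{eq:scale}
(t,x)\mapsto(ut,\ell x),\qquad a\mapsto(\ell^2/u)\,a,
\end{equation}
because both sides are multiplied by the same factor.

For random variables $\xi$ and $\xi'$, let $d(\xi,\xi')$ be the $L^2(\R)$ distance between their distribution functions. If they are integrable, this is the supremum of $\E{g(\xi)-g(\xi')}$ over $g\in C_c^\infty(\R)$ with $\|g'\|_{L^2}\le1$. The next lemma shows that the effect of replacements does not depend on their number.

\begin{lemma}\label{lem:global}
Let $\tilde a$ be obtained from an elliptic $a$ by $\eta$-replacements on finitely many disjoint open rectangles in $(0,1)\times\R$. If $\tilde a=1$ for $|x|>L$, then
\[
d(X^a_1,X^{\tilde a}_1)\le\eta\,(L+1)^{1/2}.
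\]
\end{lemma}
\begin{proof}
It\^o's formula gives
\begin{equation}\label{eq:moment}
\E{(|X^{\tilde a}_t|-L)_+^2}\le t.
\end{equation}
So $\E{|X^{\tilde a}_1|}\le L+1$. By Lemma \ref{lem:krylov}, the occupation density $p$ of $X^{\tilde a}$ up to time $1$ satisfies $\iint\tilde ap^2\le L+1$.

Let $\|g'\|_{L^2}\le1$, and solve $L_af=0$ with $f(1,\cdot)=g$. Multiplying the equation by $f_{xx}$ and integrating gives $\iint af_{xx}^2\le1$. Let $\chi$ be the sum of the functions provided by Definition \ref{def:replace}. It vanishes at times $0$ and $1$. Since the rectangles are disjoint, and $L_{\tilde a}f=0$ outside them, we have $\|\tilde a^{-1/2}L_{\tilde a}(f+\chi)\|_{L^2}\le\eta$. Applying \eqref{eq:ito} to $f$ and $X^a$, and then to $f+\chi$ and $X^{\tilde a}$,
\[
\E{g(X^{\tilde a}_1)}-\E{g(X^a_1)}=\iint p\,L_{\tilde a}(f+\chi)\le\eta\,(L+1)^{1/2}.\qedhere
\]
\end{proof}

Our replacements will be layered, according to a periodic pattern.

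\begin{definition}
A \emph{profile} is a Borel function $h$ on $\R$ of period $1$, bounded above and below by positive constants, together with a closed interval $I\subset(0,1)$ of positive length on which $h$ takes a constant value $\lambda$.
\begin{itemize}
\item It is a \emph{time profile} if $\int_0^1h=1$. Its \emph{leak} is then $\delta=\int_{[0,1]\setminus I}h$.
\item It is a \emph{space profile} if $\int_0^11/h=1$. Its \emph{leak} is then $\delta=\int_{[0,1]\setminus I}1/h$.
\end{itemize}
\end{definition}

Given $\rho\ge1$ with $\rho\delta<1$, set
\begin{equation}\label{eq:rho}
\tilde\rho=\frac{\rho-\delta}{1-\delta}\quad\text{or}\quad\tilde\rho=\frac{\rho(1-\delta)}{1-\rho\delta}
\end{equation}
for a time or space profile respectively. Let $\tilde h$ be obtained by multiplying $h$ by $\tilde\rho$ on $I+\Z$. Then $\tilde h$ has arithmetic mean $\rho$ in the first case, and harmonic mean $\rho$ in the second. In both cases,
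\begin{equation}\label{eq:leak}
1/\rho-\delta\le1/\tilde\rho\le1/\rho.
\end{equation}

We write $a[\rho,A]$ for the function equal to $\rho a$ on $A$ and to $a$ elsewhere. The letter $y$ stands for $t$ when $h$ is a time profile, and for $x$ when it is a space profile. In the following lemma it is important that the parameters depend on the profile only through $M$.

\begin{lemma}\label{lem:layer}
Let $Q$ be a closed rectangle inside a bounded open rectangle $Q^*$, and let $\eta,M>0$. Then there are numbers $\eps,\kappa\in(0,1)$, closed rectangles $K'\subset K\subset\operatorname{int}Q$ with corners in $\eps\Z^2$, and a smooth $\zeta:\R^2\to[0,1]$ equal to $1$ on $K'$ and to $0$ outside $K$, with the following property.

For any time or space profile with leak $\delta\le1/16$ and $\int_0^1(h+1/h)\le M$, define
\begin{equation}\label{eq:layer}
\tilde a^{1/2}=1+\zeta\,\big(h(y/\eps)^{1/2}-1\big),\qquad S=K'\cap\{y/\eps\in I+\Z\}.
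\end{equation}
Let $1\le\rho\le8$, and let $A\subset S$ be a Borel set with $|S\setminus A|\le\kappa|S|$. Then, on $Q^*$, the coefficient $\tilde a$ is an $\eta$-replacement of $1$, and $\tilde a[\tilde\rho,A]$ is an $\eta$-replacement of $1[\rho,Q]$.
\end{lemma}
\begin{proof}
The first assertion is the case $\rho=1$ of the second. Set $a=1[\rho,Q]$ and $\hat a=\tilde a[\tilde\rho,A]$, and note that $\tilde\rho\le16$ by \eqref{eq:leak}. Let $L_af=0$ on $Q^*$, with $\|a^{1/2}f_{xx}\|_{L^2(Q^*)}\le1$. Our choices will not depend on $f$, $\rho$, $h$ or $A$.

The function $v=f_x$ is a weak solution of $v_t+\frac12(av_x)_x=0$, with $1\le a\le8$. The parabolic Meyers estimate \cite{GS} states that $\|v_x\|_{L^r(Q)}\le N\|v_x\|_{L^2(Q^*)}$, where $r>2$ and $N$ depend only on $Q$, $Q^*$ and these bounds on $a$. We can therefore choose $K\subset\operatorname{int}Q$, with rational corners, such that $\|f_{xx}\|_{L^2(Q\setminus K)}\le\eta/8$. We shall have $\hat a=1$ and $\chi=0$ outside $K$. There, $L_{\hat a}f=\frac12(1-\rho)1_Qf_{xx}$, whose $L^2$ norm is at most $\eta/2$.

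In the interior of $Q$, the function $f_{xx}$ solves a backward heat equation with constant coefficient $\rho$. So it is bounded on $K$, together with each of its derivatives, by constants depending only on $K$ and $Q$. Take closed rectangles $K''\subset\operatorname{int}K'$ and $K'\subset\operatorname{int}K$ with rational corners. Take $\zeta$ as in the statement, and a smooth $\xi:\R^2\to[0,1]$ which equals $1$ on $K''$ and vanishes outside $K'$. Below, $N_1$ denotes constants depending only on $K$ and $Q$, while $N_2$ may also depend on $\xi$.

Set $c=\tilde h(y/\eps)$, and define
\begin{align*}
\chi&=-\tfrac12\eps H(t/\eps)\,\xi f_{xx},&H'&=\tilde h-\rho&&\text{for a time profile},\\
\chi&=\eps^2H(x/\eps)\,\xi f_{xx},&H''&=\rho/\tilde h-1&&\text{for a space profile}.
\end{align*}
The right hand sides of the equations for $H$ have mean zero, and their absolute values have mean at most $16$. So $H$ can be taken periodic and bounded by an absolute constant, as can $H'$ in the second case.

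On $K'$ we have $L_cf=\frac12(c-\rho)f_{xx}$. The leading term of $L_c\chi$ is $-\frac12(c-\rho)\xi f_{xx}$. It comes from $\chi_t$ in the first case, and from $\frac12c\chi_{xx}$ in the second. Bounding the other terms gives
\[
|L_c(f+\chi)|\le\big(N_1(1-\xi)+N_2\eps\big)(1+c),\qquad|(f+\chi)_{xx}|\le N_1(1+1/c)+N_2\eps.
\]
Within $K'$ we have $\hat a=c$, except on $S\setminus A$ where $\hat a=c/\tilde\rho$. On $K\setminus K'$, the value of $\hat a$ lies between $1$ and $h(y/\eps)$, and $L_{\hat a}(f+\chi)=\frac12(\hat a-\rho)f_{xx}$. So, putting $\omega=(h+1/h)(y/\eps)$, throughout $K$ we have
\[
\hat a^{-1}|L_{\hat a}(f+\chi)|^2\le\big(N_11_{K\setminus K''}+N_11_{S\setminus A}+N_2\eps^2\big)\,\omega.
\]

Suppose that the corners of $K,K',K''$ lie in $\eps\Z^2$, which holds for arbitrarily small $\eps$. These rectangles then consist of whole periods. As $\omega$ is constant on $S$, we have $\iint_{S\setminus A}\omega\le\kappa\iint_K\omega$. Therefore,
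\[
\iint_K\hat a^{-1}|L_{\hat a}(f+\chi)|^2\le M\big(N_1|K\setminus K''|+N_1\kappa|K|+N_2\eps^2|K|\big).
\]
Choose first $K''$ and $\kappa$, then $K'$, $\zeta$ and $\xi$, and finally $\eps$, so that this is at most $\eta^2/4$.
\end{proof}

As $K$ and $K'$ consist of whole periods, we also have
\begin{equation}\label{eq:volumes}
|S|\le|I|\,|Q|,\qquad\iint_Q1/\tilde a\le\Big(1+\int_0^11/h\Big)|Q|.
\end{equation}

\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:holder}}\label{sec:pfexamples}

Both examples come from one construction, applied to different profiles. At stage $j$ we have an elliptic coefficient $a_j$, numbers $m_j>0$ and $\rho_j\in[4,8]$, and finitely many disjoint open rectangles, called \emph{cells}, on which $a_j=m_j$. Each cell contains a closed rectangle, its \emph{core}. Let $A_j$ be the union of the cores, and set
\[
a'_j=a_j[\rho_j,A_j].
\]
To begin, fix a large $L$ and take $a_1=1$, $m_1=1$ and $\rho_1=4$. There is a single cell $B=(0,1)\times(-L-1,L+1)$, with core $[1/L,1-1/L]\times[-L,L]$.

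The step from $j$ to $j+1$ uses a profile $h_j$, with interval $I_j$, value $\lambda_j$ and leak $\delta_j\le1/16$. In each cell, make a change of scale \eqref{eq:scale} which turns $m_j$ into $1$, and apply Lemma \ref{lem:layer} with $\eta=2^{-j}/L$. Formula \eqref{eq:layer} then defines $a_{j+1}$, which agrees with $a_j$ outside $A_j$. The new cells are chosen inside the sets $S$, so that their cores cover all but a fraction $\kappa$ of each $S$. Set $m_{j+1}=\lambda_jm_j$, and let $\rho_{j+1}$ be given by \eqref{eq:rho} with $\rho=\rho_j$.

We shall always arrange that $\sum_j\delta_j\le1/8$. Then \eqref{eq:leak} keeps $\rho_j$ in $[4,8]$, so the construction can be continued indefinitely. The sets $A_j$ are compact and decreasing, and
\begin{equation}\label{eq:shrink}
|A_{j+1}|\le|I_j|\,|A_j|.
\end{equation}
Let $Z=\bigcap_jA_j$. Define $\sigma>0$ to equal $a_j^{1/2}$ outside $A_j$, for every $j$, and to equal $1$ on $Z$.

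\begin{lemma}\label{lem:two}
Suppose that $\sigma$ and $1/\sigma$ are in $L^2(B)$, and that $\liminf_j(m_j+1/m_j)|A_j|=0$. Then \eqref{eq:sde} has solutions $X,Y$ from $(0,0)$ which are strong Markov martingales and satisfy
\[
d(X_1,W_1)+d(Y_1,2W_1)\le o(1)\qquad\text{as }L\to\infty,
\]
where the bound depends only on $L$.
\end{lemma}
\begin{proof}
Both $a_j$ and $a_j'$ equal $\sigma^2$ outside $A_j$, and lie in $[m_j,8m_j]$ on $A_j$. So, along a subsequence, their square roots converge to $\sigma$ in $L^2_{\rm loc}$, and the reciprocals of these converge to $1/\sigma$. By Lemma \ref{lem:limit}, along a further subsequence $X^{a_j}$ and $X^{a_j'}$ converge in law to strong Markov solutions $X$ and $Y$. These are martingales, because \eqref{eq:moment} bounds the approximating martingales in $L^2$.

By Lemmas \ref{lem:global} and \ref{lem:layer}, step $j$ moves each of the two laws at time $1$ by a distance of at most $2^{-j}(L+1)^{1/2}/L$. Summing, and using Fatou's lemma,
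\[
d(X_1,X_1^{a_1})+d(Y_1,X_1^{a'_1})\le2(L+1)^{1/2}/L.
\]
Now $X^{a_1}$ is a Brownian motion. Also, $a_1'=4$ on $A_1$ and $1\le a_1'\le4$ everywhere. So, with $W$ the driving Brownian motion, $X_1^{a_1'}-2W_1\to0$ in $L^2$ as $L\to\infty$. This implies convergence in the distance $d$.
\end{proof}

We fix $L$ large enough for the lemma to force $X_1$ and $Y_1$ to have different laws, and it remains to choose the profiles. This is done in \emph{rounds}. Round $n$ consists of a time profile at step $2n-1$, followed by a space profile at step $2n$. Write $\bar m_n=m_{2n-1}$ and $\bar A_n=A_{2n-1}$ for the values at the start of the round.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Dividing by constants, suppose that $\alpha_1=\beta_1=1$. We first reduce to the case where $\alpha_n/n^2$ and $\beta_n/n^2$ are nonincreasing. Replace $\alpha_n$ by $\min_{l\le n}\alpha_l(n/l)^2$, and do the same for $\beta_n$. The new sequences are nondecreasing, are no larger than the old ones, and have the required property. If $c_l=1/(\alpha_l\beta_l)$ are the terms of the old series, then the $n$-th term of the new series is at most
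\[
\max_{l\le n}\,(l/n)^2c_l\le n^{-2}\sum_{i:\,2^i\le n}4^{i+1}c_{2^i}.
\]
The sum of this over $n$ is at most $8\sum_i2^ic_{2^i}$, which is finite by Cauchy's condensation test.

Now set $k_n=\alpha_n\beta_n$, and choose $c>0$ with $c\sum_n1/k_n\le1/16$. We arrange that $\bar m_n=\alpha_n/\beta_n$, so that $\bar m_{n+1}/\bar m_n\in[1/4,4]$. In round $n$, use the following two-valued profiles.
\begin{itemize}
\item The time profile equals $8$ on $I$ and $c/k_n$ on $[0,1]\setminus I$.
\item The space profile equals $\bar m_{n+1}/(8\bar m_n)$ on $I$ and $k_n/c$ on $[0,1]\setminus I$.
\end{itemize}
In each case the two values lie on opposite sides of $1$, so the length of $I$ can be chosen to give the required mean. Each leak is at most $c/k_n$, so the leaks sum to at most $1/8$.

The time profile has $|I|\le1/8$, so \eqref{eq:shrink} gives $|\bar A_n|\le8^{1-n}|B|$. As $n^{-2}\le\bar m_n\le n^2$, it follows that $(\bar m_n+1/\bar m_n)|\bar A_n|\to0$.

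Every value taken on $\bar A_n$ by the coefficient during round $n$ lies between $c\bar m_n/k_n=c/\beta_n^2$ and $8\bar m_nk_n/c=8\alpha_n^2/c$. So, $\sigma\le N\alpha_n$ and $1/\sigma\le N\beta_n$ on $\bar A_n\setminus\bar A_{n+1}$. For any positive integer $p$,
\[
\alpha_n^p\le\alpha_p^p\max(1,n/p)^{2p}\le\alpha_p^pe^{2n}.
\]
Since $e^2<8$, we obtain
\[
\|\sigma\|_{p,B}^p\le1+N^p\alpha_p^p\sum_n8^{1-n}e^{2n}\le(N'\alpha_p)^p
\]
for a constant $N'$ not depending on $p$. The same argument bounds $\|1/\sigma\|_{p,B}$, and Lemma \ref{lem:two} gives the result.
\end{proof}

For the last theorem, we drive $\bar m_n$ to zero very quickly. This makes the space layers thin, but their width is roughly proportional to $\sigma^2$, which is the source of the exponent $1/2$.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Fix positive $\gamma_n\uparrow1/2$, each less than $1/2$, and set $d_n=1/(32n^2)$. Both profiles of round $n$ will have leak at most $d_n$, so the leaks sum to less than $1/8$.

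For the time profile, take a Lipschitz $h$ with $d_n/2\le h\le4$ which equals $4$ on $I$, has mean $1$, and has leak at most $d_n$. Then $|I|\le1/4$.

For the space profile, choose $D_n$ with $2\int_0^{1/2}(D_ny)^{-2\gamma_n}\,dy\le d_n$, which is possible since $2\gamma_n<1$. For a parameter $\lambda=\lambda^{(n)}\in(0,1/8]$, to be chosen later, set
\[
h(y)=\Big(\lambda^{1/(2\gamma_n)}+D_n\operatorname{dist}(y,I+\Z)\Big)^{2\gamma_n}.
\]
Its leak is at most $d_n$. By continuity, the length of $I$ can be chosen so that $\int_0^11/h=1$, and then $\lambda/2\le|I|\le\lambda$. The function $h^{1/2}$ is Lipschitz. Furthermore, its $C^{\gamma_n}$ norm and $\int_0^1(h+1/h)$ are bounded independently of $\lambda$. We have $\bar m_{n+1}=4\lambda^{(n)}\bar m_n$.

Next we specify the cells. Call an object \emph{fixed} if it does not depend on any of the parameters $\lambda^{(1)},\lambda^{(2)},\ldots$. We arrange that all cells at the start of round $n$, together with their cores, are images of one fixed model under maps
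\begin{equation}\label{eq:cellmap}
(t,x)\mapsto(t_0+\ell^2t/\bar m_n,\;x_0+\ell x),\qquad\ell\ge\theta_n\bar m_n,
\end{equation}
where $\theta_n\in(0,1]$ is fixed. This holds for $n=1$. Supposing that it holds for $n$, we carry out round $n$ in the model and transport the result to each cell.

The parameters in Lemma \ref{lem:layer} do not depend on $\rho$. So the time step can be performed with fixed parameters, producing finitely many fixed cells. In each of these we rescale time only, and apply Lemma \ref{lem:layer} to the space profile. As $M$ is fixed, so are $K'$, $\zeta$, $\eps$ and $\kappa$. Let $\kappa_n$ be the smallest of these values of $\kappa$.

In the rescaled coordinates, each component of $S$ is a strip of fixed duration and half-width $r=\eps|I|/2$, on which the coefficient equals $\lambda$. Fill it, as far as possible, with cells of half-width $r$ and half-duration $r^2/\lambda$. Their cores are obtained by shrinking both sides by the factor $1-\kappa_n/4$. Since $r^2/\lambda\le\lambda$, the cores cover all but a fraction $\kappa_n$ of $S$ once $\lambda$ is small enough. The new cells are images of the fixed model $(-1,1)^2$, with core $(1-\kappa_n/4)[-1,1]^2$. As $r\ge\eps\lambda/4$, the ratio of half-width to $\bar m$ has been multiplied by at least $\eps/16$. So \eqref{eq:cellmap} holds for $n+1$.

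Let $\Delta_n=a_{2n+1}^{1/2}-a_{2n-1}^{1/2}$ be the change made in round $n$. By \eqref{eq:layer}, in the model this is a Lipschitz function supported in the core, whose $C^{\gamma_n}$ norm has a fixed bound. Under \eqref{eq:cellmap} it is multiplied by $\bar m_n^{1/2}$, and both coordinates are scaled by factors of at least $\theta_n^2\bar m_n$. The cells are disjoint, so
\[
\|\Delta_n\|_{C^{\gamma_n}}\le N_n\bar m_n^{1/2-\gamma_n}
\]
for a fixed $N_n$. We now choose each $\lambda^{(n-1)}$ in turn, so small that the right hand side is at most $2^{-n}$ for $n\ge2$.

Every $\Delta_n$ is Lipschitz and $\gamma_n\uparrow1/2$. So the bounded function $\sigma_0=1+\sum_n\Delta_n$ is H\"older continuous of every order less than $1/2$. It equals $\sigma$ outside $Z$. On $Z$ it equals $\lim_n\bar m_n^{1/2}=0$.

It remains to check the conditions of Lemma \ref{lem:two}. By \eqref{eq:shrink}, step $j$ multiplies $|A_j|/m_j$ by at most $|I_j|/\lambda_j$. This factor is at most $1/16$ for the time profiles, and at most $1$ for the space profiles. Hence $(\bar m_n+1/\bar m_n)|\bar A_n|\to0$ and, in particular, $Z$ is null. By \eqref{eq:volumes},
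\[
\iint_{A_1}\sigma^{-2}\le\sum_j\iint_{A_j}\frac1{a_{j+1}}\le\sum_j\Big(1+\int_0^1\frac1{h_j}\Big)\frac{|A_j|}{m_j}\le N\sum_nn^216^{-n}<\infty.
\]
So Lemma \ref{lem:two} provides two solutions for $\sigma$ with different laws, both of which are strong Markov martingales. By Lemma \ref{lem:krylov}, applied up to the exit times of bounded rectangles, they spend zero time in the null set $Z$. They are therefore also solutions for $\sigma_0$, which is the required coefficient.
\end{proof}

\end{document}
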